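\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tref}{T_{\mathrm{ref}}}

\title[The primitive equations with vapor saturation]
{A short proof of global well-posedness for the primitive equations with vapor saturation}
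\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coti Zelati, Huang, Kukavica, Temam and Ziane proved that the primitive
equations of the atmosphere with a multivalued condensation term have global
strong solutions, which are unique when the condensation coefficient is
nonnegative. We give a short, self-contained proof for the same data and
boundary conditions, covering quasi-strong solutions as well. A formula for
the surface geopotential turns the problem into a system of heat equations.
A scalar factor in front of the nonlinear terms makes this system globally
Lipschitz and leaves the a priori estimates intact. The proof needs no Stokes
theory, no Galerkin scheme and no blow-up criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The primitive equations govern large-scale atmospheric flow in
hydrostatic balance, and most weather and climate models are built on them.
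Their analysis goes back to Lions, Temam and Wang \cite{LTW}. In three
dimensions, global strong solutions were obtained by Cao and Titi \cite{CT07},
Kobelkov \cite{Kob}, and Kukavica and Ziane \cite{KZ}; see also \cite{HK} and
the survey \cite{PTZ}.

\subsection{Moisture and saturation}
In rising air, vapor condenses and releases heat once the specific humidity
$q$ passes a threshold $q_s$. The equations for humidity and temperature thus
contain a Heaviside graph. They were studied with a prescribed velocity in
\cite{CZT,CFTT}, and together with the momentum equation by Coti Zelati, Huang,
Kukavica, Temam and Ziane \cite{CHKTZ}. The main results of the latter paper
are the global existence of strong solutions \cite[Theorem~6.3]{CHKTZ} and
uniqueness with continuous dependence \cite[Theorem~7.1]{CHKTZ}. We reprove
them in Theorems~\ref{thm:exist} and~\ref{thm:uniq}. The maximum principles of
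\cite{CHKTZ} are separate statements, which we neither use nor revisit.

The existence proof in \cite{CHKTZ} has several layers. Local solutions come
from a Galerkin scheme, the regularity theory of the hydrostatic Stokes
operator, and a splitting of the velocity into a linear part and a small
remainder. They are continued by coupling an $L^6$ estimate to an estimate of
the vertical derivative on a partition of the time interval, with the pressure
controlled by the theorem of Sohr and von Wahl \cite{SvW}. Later treatments of
related models in a cylinder also pass through local existence and
continuation. They obtain the global bound from the barotropic--baroclinic
decomposition of \cite{CT07}, as in \cite{HKLT}, or from the method of
\cite{KZ}, as in \cite{WZ}.

\subsection{The simplification}
Two observations replace these layers.

First, under the free-slip condition, the part of the pressure gradient that is
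generated by viscosity and bottom friction is of first order in the horizontal
velocity $v$ (Lemma~\ref{lem:pressure}). We can therefore eliminate the
pressure by a formula, solve a system of heat equations, and recover the
divergence constraint afterwards. The same formula bounds the pressure
gradient at each instant, so that the $L^4$ estimate for $v$ closes by itself.

Second, multiplying the nonlinear terms by a number $\lambda(t)\in(0,1]$
disturbs none of the a priori estimates. This includes the $L^4$ estimate,
whose test function is not available in a Galerkin scheme. For a suitable
$\lambda$ the system is globally Lipschitz, and the contraction principle
solves it on the whole time interval. One passage to the limit then removes
$\lambda$, restores the Heaviside graph, and produces quasi-strong and strong
solutions together.

Several ingredients are borrowed. The closest earlier argument is that of Li
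and Titi \cite[Section~3]{LT}, who estimate $v$ in $L^4$, then its vertical
derivative, then its gradient; see also \cite{CLT,HK,Kas}. They work with the
unforced dry equations in a periodic box and take existence from earlier
theory. Section~\ref{sec:approx} follows their order, and their treatment of
the pressure term in the $L^4$ estimate. Viewing an incompressible flow as a
perturbed heat equation is an idea that we take from Liu, Liu and Pego
\cite{LLP}. The expression of a slip condition through the vorticity is
classical \cite{CMR}, and it has been used to bound the Navier--Stokes
pressure, for instance in \cite{BN}. Factors like $\lambda$ define the globally
modified Navier--Stokes equations \cite{CRK}, and they serve to build local
solutions of stochastic primitive equations \cite{SS}. The smoothing of the
Heaviside graph, the potential temperature weight, and the use of monotonicity
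and moist static energy for uniqueness come from \cite{CZT,CFTT,CHKTZ}. Our
contribution is the way the two observations remove the local theory and make
the problem with walls, friction and saturation as direct as the periodic
estimates. No result on the primitive or Stokes equations is assumed.

\subsection{Structure of the article}
Section~\ref{sec:model} states the equations. Section~\ref{sec:setting}
defines solutions and contains the linear tools. The approximated problem is
solved and estimated in Section~\ref{sec:approx}. Existence is proved in
Section~\ref{sec:exist}, and uniqueness in Section~\ref{sec:uniq}.

\section{The primitive equations with saturation}\label{sec:model}

\noindent We recall the system of \cite{CHKTZ}, written in the prognostic
variables $U=(v,T,q)$: horizontal velocity, temperature and specific humidity.

\subsection{The model}
Let $\M=\M'\times(p_0,p_1)$, where $\M'\subset\R^2$ is a smooth bounded domain
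and $0<p_0<p_1$. The operators $\nabla$, $\Delta$, $\dive$ and $\curl$ act in
the horizontal variables, $\nabla_3=(\nabla,\de_p)$, and $\bar\phi$ is the mean
of $\phi$ over $(p_0,p_1)$. To a field $v\colon\M\to\R^2$ we associate
\[
\omega=\int_p^{p_1}\dive v\dd p',\qquad u=(v,\omega),\qquad
\omega^-=\max\{-\omega,0\}.
\]
The equations are
\begin{align}
&\de_tv+u\cdot\nabla_3v+\A_vv+\nabla\Phi_s=G,\qquad \dive\bar v=0,\label{eq:v}\\
&\de_tT+u\cdot\nabla_3T+\A_TT=\frac{\kappa}{p}\,\omega T+\gamma D+S_T,\label{eq:T}\\
&\de_tq+u\cdot\nabla_3q+\A_qq=-D+S_q,\label{eq:q}
\end{align}
where the surface geopotential $\Phi_s$ does not depend on $p$, and
\[
G=S_v-fv^\perp-\nabla\int_p^{p_1}\frac{R}{p'}\,T\dd p',\qquad
D=\frac1p\,\omega^-hF(T),\qquad h\in H(q-q_s).
\]
Here $\kappa=R/c_p$, $\gamma=L/c_p$ and $q_s\in(0,1)$ are constants, the
Coriolis parameter $f$ is bounded, $v^\perp=(-v_2,v_1)$, and $S=(S_v,S_T,S_q)$
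is given. The Heaviside graph is $H(s)=\{0\}$ for $s<0$, $H(0)=[0,1]$, and
$H(s)=\{1\}$ for $s>0$. We only assume that $F\colon\R\to\R$ is bounded and
Lipschitz. This covers the physical coefficient
\[
F(\xi)=q_s\,\xi\,\frac{LR-c_pR_v\xi}{c_pR_v\xi^2+q_sL^2}
\]
and its positive part $F^+$. For $\star\in\{v,T,q\}$,
\[
\A_\star=-\mu_\star\Delta-\nu_\star\de_p(\sigma\de_p\,\cdot\,),\qquad
\sigma(p)=\Big(\frac{gp}{R\,\Tref(p)}\Big)^2,\qquad \mu_\star,\nu_\star>0,
\]
where $\Tref\in H^1(p_0,p_1)$ is bounded below by a positive constant. Thus
$\sigma$ and $1/\sigma$ belong to $H^1(p_0,p_1)$.

\begin{remark}
In \cite{CHKTZ} only the positive upper and lower bounds on $\Tref$ are
listed. Some regularity is implicit there, since \cite[Section~4.2]{CHKTZ} uses
the $H^2$ regularity of $\A_\star$. Indeed, the solution of $\A_q\phi=1$
satisfies $\nu_q\sigma\de_p\phi=p_0-p$, so it belongs to $H^2$ only if $\Tref$
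is locally in $H^1$.
\end{remark}

\subsection{Boundary and initial conditions}
Let $\Gamma_u$, $\Gamma_i$ and $\Gamma_\ell$ be the faces $p=p_0$, $p=p_1$ and
the lateral wall, and let $n$ and $\tau=n^\perp$ be the outer unit normal and
the unit tangent of $\de\M'$. With constants $\alpha_\star>0$, we require for
$\phi=v,T,q$ that
\begin{equation}\label{eq:bc}
\begin{aligned}
&\de_p\phi=0\ \text{ on }\Gamma_u,\qquad
\nu_\star\de_p\phi+\alpha_\star\phi=0\ \text{ on }\Gamma_i,\\
&v\cdot n=\tau\cdot\de_nv=\de_nT=\de_nq=0\ \text{ on }\Gamma_\ell .
\end{aligned}
\end{equation}
The constraint $\dive\bar v=0$ says that $\omega$ vanishes on $\Gamma_u$ as
well as on $\Gamma_i$. Finally, $U(0)=U_0=(v_0,T_0,q_0)$.

\section{Mathematical setting}\label{sec:setting}

\noindent We fix a time $t_1>0$. Constants $C,c>0$ depend only on $\M$ and on
the coefficients of the equations. Constants $M$ may also depend on $t_1$ and
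on upper bounds for the norms of
\begin{equation}\label{eq:data}
v_0\in\V,\qquad T_0,q_0\in L^2(\M),\qquad S\in L^2(0,t_1;L^2(\M)),
\end{equation}
where $\V$ is defined below. We write $\|\cdot\|_r$ for the norm of $L^r(\M)$,
$(\cdot,\cdot)$ for the scalar product of $L^2(\M)$, and $|\cdot|$ for the
pointwise modulus.

\subsection{Function spaces and operators}
Let $Q$ be the orthogonal projection of $L^2(\M)^2$ onto
$\{\nabla\Phi:\Phi\in H^1(\M')\}$. Note that $Q\phi=Q\bar\phi$. The usual
velocity spaces are
\[
\HH=\ker Q,\qquad
\V=\{v\in H^1(\M)^2: v\cdot n=0\text{ on }\Gamma_\ell,\ \dive\bar v=0\}\subset\HH .
\]
We realize $\A_\star$ as the positive self-adjoint operator on $L^2$ given by
the form
\[
a_\star(\phi,\psi)=\mu_\star(\nabla\phi,\nabla\psi)
+\nu_\star(\sigma\de_p\phi,\de_p\psi)
+\alpha_\star\sigma(p_1)\int_{\Gamma_i}\phi\cdot\psi .
\]
The form domain is $H^1$ for $T$ and $q$, and
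$\{v\in H^1:v\cdot n=0\text{ on }\Gamma_\ell\}$ for $v$. In particular,
\emph{no divergence constraint enters $\A_v$}. The norm
$\|\phi\|=a_\star(\phi,\phi)^{1/2}$ is equivalent to the $H^1$ norm. The symbol
$\A$ stands for any of these operators or for a direct sum of them. We put
\[
\E=L^2(0,t_1;D(\A))\cap H^1(0,t_1;L^2),\qquad
\|\phi\|_\E^2=\sup_t\|\phi\|^2+\int_0^{t_1}\big(\|\de_t\phi\|_2^2+\|\A\phi\|_2^2\big)\dd t.
\]
By the chain rule for Hilbert triples \cite[Chapter~III, Lemma~1.2]{Tem}, every
$\phi\in\E$ is continuous with values in $H^1$, and
\begin{equation}\label{eq:chain}
\ddt\|\phi\|^2+\|\de_t\phi\|_2^2+\|\A\phi\|_2^2=\|\de_t\phi+\A\phi\|_2^2 .
\end{equation}

We use the following classical fact on the planar domain $\M'$ \cite{ADN}. The
operator $-\Delta$ is self-adjoint and nonnegative on the $H^2$ functions with
$\de_n\psi=0$, and on the $H^2$ vector fields with
$\psi\cdot n=\tau\cdot\de_n\psi=0$. In both cases
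$\|\psi\|_{H^2}\le C(\|\Delta\psi\|_{L^2}+\|\psi\|_{L^2})$. (In the frame
$(n,\tau)$, the vector problem is a Dirichlet and a Neumann problem coupled by
lower-order terms.)

\begin{lemma}\label{lem:domain}
$D(\A_\star)$ consists of the $H^2$ functions that satisfy \eqref{eq:bc}. For
such functions,
\[
\|\phi\|_{H^2}\le C\|\A_\star\phi\|_2,\qquad
(\Delta\phi,\de_p^2\phi)\ge\|\nabla\de_p\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Green's formula, $H^2$ functions satisfying \eqref{eq:bc} lie in
$D(\A_\star)$. Among them are the products of the eigenfunctions of $-\Delta$
on $\M'$ with those of $-\de_p(\sigma\de_p\,\cdot\,)$ on $(p_0,p_1)$, and these
products form an eigenbasis of $\A_\star$. If $\phi$ is a finite linear
combination of them, and $b=1$ or $b=\sigma$, two integrations by parts give
\[
\big(\Delta\phi,\de_p(b\,\de_p\phi)\big)=\int_\M b\,|\nabla\de_p\phi|^2
+\frac{\alpha_\star}{\nu_\star}\,b(p_1)\int_{\Gamma_i}|\nabla\phi|^2 .
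\]
The case $b=1$ is the second inequality. The case $b=\sigma$ shows that
$\|\A_\star\phi\|_2$ controls $\Delta\phi$, $\nabla\de_p\phi$ and
$\de_p(\sigma\de_p\phi)$ in $L^2$. The first inequality follows, because
$1/\sigma\in H^1(p_0,p_1)$. Both extend to $D(\A_\star)$ by density.
\end{proof}

\subsection{Quasi-strong and strong solutions}
The following notions are those of \cite{CHKTZ}.

\begin{definition}
Given data \eqref{eq:data}, a triple $U$ with $U(0)=U_0$ is a
\emph{quasi-strong solution} if
\begin{alignat*}{2}
&v\in C([0,t_1];\V)\cap L^2(0,t_1;H^2),\qquad&&\de_tv\in L^2(0,t_1;\HH),\\
&T,q\in C([0,t_1];L^2)\cap L^2(0,t_1;H^1),\qquad&&\de_tT,\de_tq\in L^2(0,t_1;(H^1)'),
\end{alignat*}
and there is a measurable $h$, with $h\in H(q-q_s)$ a.e., such that for a.e.\
$t$ the equations \eqref{eq:T}--\eqref{eq:q} hold in $(H^1)'$ and
\begin{equation}\label{eq:weakv}
(\de_tv,\tilde v)+a_v(v,\tilde v)=(G-u\cdot\nabla_3v,\tilde v)
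\qquad\forall\,\tilde v\in\V .
\end{equation}
It is a \emph{strong solution} if moreover
$T,q\in C([0,t_1];H^1)\cap L^2(0,t_1;H^2)$ and
$\de_tT,\de_tq\in L^2(0,t_1;L^2)$.
\end{definition}

In \cite{CHKTZ} the condition on $h$ is written as
$\int(\tilde q-q_s)^+-\int(q-q_s)^+\ge\int h(\tilde q-q)$ for all
$\tilde q\in H^1$. This is equivalent to the pointwise inclusion. Indeed, $H$
is the subdifferential of $s\mapsto s^+$, and by density the inequality may be
tested with $\tilde q=q+s\mathbf 1_B$ for every measurable set $B$ and every
$s\in\mathbb Q$.

\subsection{An anisotropic inequality}
We shall use the two norms
\[
\|\phi\|_*=\Big(\int_{\M'}\Big(\int_{p_0}^{p_1}|\phi|^2\dd p\Big)^2\Big)^{1/4},
\qquad [\phi]=\|\phi\|_*+\|\nabla_3\phi\|_* ,
\]
which dominate the $L^2$ and the $H^1$ norm, respectively. The next lemma is a
form of the anisotropic estimates found in \cite{CT07,PTZ}.

\begin{lemma}
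Whenever the right-hand sides are finite,
\begin{gather}
\|\phi\|_*^2\le C\|\phi\|_2\|\phi\|_{H^1},\qquad
[\phi]^2\le C\|\phi\|_{H^1}\|\phi\|_{H^2},\label{eq:lady}\\
\big\||u|\,\phi\big\|_2\le C[v]\,\|\phi\|_* .\label{eq:prod}
\end{gather}
\end{lemma}

\begin{proof}
Minkowski's inequality gives
$\|\phi\|_*^2\le\int\|\phi(\cdot,p)\|_{L^4(\M')}^2\dd p$. Apply Ladyzhenskaya's
inequality $\|\psi\|_{L^4(\M')}^2\le C\|\psi\|_{L^2(\M')}\|\psi\|_{H^1(\M')}$ at
each level to get \eqref{eq:lady}. For \eqref{eq:prod}, use
$\sup_p|u|^2\le C\int(|v|^2+|\nabla_3v|^2)\dd p$ and the Cauchy--Schwarz
inequality on $\M'$.
\end{proof}

In particular, $\int_0^{t_1}[\phi]^4\dd t\le C\|\phi\|_\E^4$. If
$v\in\V\cap H^2$, then $u\in H^1$ is divergence free and tangent to $\de\M$.
Hence, for $\phi,\psi\in H^1$,
\begin{equation}\label{eq:skew}
(u\cdot\nabla_3\phi,\psi)=-(\phi\,u,\nabla_3\psi)\le C[v]\,\|\phi\|_*\|\psi\|_{H^1}.
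\end{equation}

\subsection{Perturbed heat equations}

\begin{lemma}\label{lem:heat}
\textup{(i)} Suppose that $\phi\in\E$ and
$\|\de_t\phi+\A\phi\|_2\le m(t)[\phi]+r(t)$, with $m\in L^4(0,t_1)$ and
$r\in L^2(0,t_1)$. Then
\[
\|\phi\|_\E\le C\exp\big(C\|m\|_{L^4}^4\big)\big(\|\phi(0)\|+\|r\|_{L^2}\big).
\]

\textup{(ii)} Suppose that $\N\colon D(\A)\to L^2$ satisfies
$\|\N(\phi)-\N(\psi)\|_2\le\Lambda[\phi-\psi]$ for a constant $\Lambda$. For
every $\phi_0$ in the form domain and every $S\in L^2(0,t_1;L^2)$, there is
$\phi\in\E$ with $\de_t\phi+\A\phi=\N(\phi)+S$ and $\phi(0)=\phi_0$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:lady} and Lemma~\ref{lem:domain}, the right side of
\eqref{eq:chain} is at most $\frac12\|\A\phi\|_2^2+Cm^4\|\phi\|^2+2r^2$. Apply
Gronwall's lemma.

(ii) For $r\in L^2(0,t_*;L^2)$, let $\phi_r$ solve $\de_t\phi+\A\phi=r$ with
$\phi(0)=\phi_0$; it is obtained by expansion in eigenfunctions. By
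\eqref{eq:lady} and \eqref{eq:chain}, the difference $\psi=\phi_r-\phi_{r'}$
satisfies
\[
\int_0^{t_*}[\psi]^2\dd t\le C\sup_t\|\psi\|\int_0^{t_*}\|\A\psi\|_2\dd t
\le Ct_*^{1/2}\int_0^{t_*}\|r-r'\|_2^2\dd t .
\]
So $r\mapsto\N(\phi_r)+S$ is a contraction when $C\Lambda^2t_*^{1/2}<1$. As
$t_*$ does not depend on the data, finitely many steps cover $[0,t_1]$.
\end{proof}

\subsection{The surface geopotential}
Let $k$ be a smooth vector field on $\overline{\M'}$ that equals $\de_\tau n$
on the boundary, and let $\nabla^\perp=(-\de_y,\de_x)$. Define
\begin{equation}\label{eq:K}
Kv=Q\Big(\frac{\alpha_v\sigma(p_1)}{p_1-p_0}\,v|_{p=p_1}
-\mu_v\nabla^\perp(k\cdot\bar v)\Big).
\end{equation}
The trace theorem gives $\|Kv\|_2\le C\|v\|$.

\begin{lemma}\label{lem:pressure}
Let $v_0\in\V$ and $r\in L^2(0,t_1;L^2)$. For a function $v$ with $v(0)=v_0$,
the following are equivalent:
\begin{enumerate}
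\item[(a)] $v\in\E$ and $\de_tv+\A_vv=(I-Q)r+Kv$;
\item[(b)] $v\in C([0,t_1];\V)\cap H^1(0,t_1;\HH)$ and
$(\de_tv,\tilde v)+a_v(v,\tilde v)=(r,\tilde v)$ for all $\tilde v\in\V$ and
a.e.\ $t$.
\end{enumerate}
Thus the pressure gradient associated with \textup{(b)} is
$\nabla\Phi_s=Qr-Kv$.
\end{lemma}

\begin{proof}
Let $v\in D(\A_v)$. Averaging in $p$ and using \eqref{eq:bc}, we find
\[
\overline{\A_vv}=-\mu_v\nabla\dive\bar v-\mu_v\nabla^\perp\curl\bar v
+\frac{\alpha_v\sigma(p_1)}{p_1-p_0}\,v|_{p=p_1}.
\]
On $\de\M'$ we have $\tau\cdot\de_n\bar v=0$ and $\de_\tau(\bar v\cdot n)=0$,
whence
\[
\curl\bar v=\tau\cdot\de_n\bar v-n\cdot\de_\tau\bar v=k\cdot\bar v .
\]
Thus $\curl\bar v-k\cdot\bar v\in H^1_0(\M')$. Since $\nabla^\perp H^1_0(\M')$
is orthogonal to all gradients, we conclude that
\[
Q\A_vv=-\mu_v\nabla\dive\bar v+Kv .
\]

Assume (a). Applying $Q$ to the equation gives
$\de_tQv=\mu_v\nabla\dive\bar v$. Its scalar product with $v$ is
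\[
\frac12\ddt\|Qv\|_2^2=-\mu_v\|\dive\bar v\|_2^2\le0 .
\]
Since $Qv_0=0$, we get $Qv=0$ for all times, and (b) follows.

Conversely, (a) has a solution by Lemma~\ref{lem:heat}(ii), and we have just
seen that this solution satisfies (b). But (b) has at most one solution, as one
sees by testing the difference of two solutions with itself.
\end{proof}

\section{An approximated problem}\label{sec:approx}

\noindent We now replace the system by a globally Lipschitz one, whose
solutions obey bounds independent of the approximation.

\subsection{Problem \eqref{eq:P}}
For $\eps\in(0,1]$, let $H_\eps(s)=\min\{s^+/\eps,1\}$ and
\[
D_\eps=\frac1p\,\omega^-H_\eps(q-q_s)F(T),\qquad
\lambda=\frac{1}{1+\eps[U]} .
\]
Along a solution, $\lambda$ is a function of time alone. We consider
\begin{equation}\label{eq:P}\tag{$\mathbf P_\eps$}
\begin{aligned}
&\de_tv+\lambda u\cdot\nabla_3v+\A_vv+\nabla\Phi_s=G,\qquad
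\nabla\Phi_s:=Q(G-\lambda u\cdot\nabla_3v)-Kv,\\
&\de_tT+\lambda u\cdot\nabla_3T+\A_TT
=\lambda\Big(\frac\kappa p\,\omega T+\gamma D_\eps\Big)+S_T,\\
&\de_tq+\lambda u\cdot\nabla_3q+\A_qq=-\lambda D_\eps+S_q,
\end{aligned}
\end{equation}
with initial data $v_0$, $T_0^\eps=(I+\eps\A_T)^{-1}T_0$ and
$q_0^\eps=(I+\eps\A_q)^{-1}q_0$. By the spectral theorem, $T_0^\eps\to T_0$ in
$L^2$ and
\begin{equation}\label{eq:smooth}
\|T_0^\eps\|_2\le\|T_0\|_2,\qquad \|T_0^\eps\|\le\eps^{-1/2}\|T_0\|_2,\qquad
\|T_0^\eps\|\le\|T_0\|\ \text{ if }T_0\in H^1 .
\end{equation}
The same holds for $q_0^\eps$.

\begin{theorem}\label{thm:approx}
For data \eqref{eq:data}, Problem \eqref{eq:P} has a solution $U\in\E$ with $v$
taking values in $\V$. With $M$ independent of $\eps$, the pair $\phi=(T,q)$
and the velocity satisfy
\begin{gather}
\|v\|_\E^2+\sup_t\|\phi\|_2^2
+\int_0^{t_1}\big(\|\phi\|^2+\|\de_t\phi\|_{(H^1)'}^2\big)\dd t\le M,\label{eq:quasi}\\
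\|\phi\|_\E\le M\big(1+\|T_0^\eps\|+\|q_0^\eps\|\big).\label{eq:strong}
\end{gather}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Solvability}
Let $N(U)$ be any of the terms multiplied by $\lambda$ in \eqref{eq:P}. Then
$N(0)=0$. Since $F$ and $H_\eps$ are bounded and Lipschitz, \eqref{eq:prod}
gives
\[
\|N(U_1)-N(U_2)\|_2\le C_\eps\big(1+[U_1]+[U_2]\big)[U_1-U_2].
\]
We also have $|\lambda_1-\lambda_2|\le\lambda_1\lambda_2[U_1-U_2]$ and
$\lambda_j(1+[U_j])\le1/\eps$. If, say, $[U_2]\le[U_1]$, it follows that
\begin{align*}
\|\lambda_1N(U_1)-\lambda_2N(U_2)\|_2
&\le\lambda_1\|N(U_1)-N(U_2)\|_2+|\lambda_1-\lambda_2|\,\|N(U_2)\|_2\\
&\le C_\eps\Big(\lambda_1(1+2[U_1])+\lambda_1[U_1]\,\lambda_2(1+[U_2])\Big)[U_1-U_2]\\
&\le C_\eps'\,[U_1-U_2].
\end{align*}
The terms $Kv$ and $G-S_v$ are linear in $U$, with $L^2$ norms at most $C[U]$.
So Lemma~\ref{lem:heat}(ii) provides a solution $U\in\E$. By
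Lemma~\ref{lem:pressure} with $r=G-\lambda u\cdot\nabla_3v$, its velocity takes
values in $\V$. In particular, \eqref{eq:skew} is available.

\subsection{The $L^2$ estimate}
Test the three equations with $v$, $p^{-2\kappa}T$ and $q$. The pressure and
transport terms vanish, together with the term $\kappa\omega T/p$, because
\[
\Big(u\cdot\nabla_3T-\frac\kappa p\,\omega T\Big)p^{-2\kappa}T
=\frac12\,u\cdot\nabla_3\big(p^{-2\kappa}T^2\big).
\]
Moreover, $a_T(T,p^{-2\kappa}T)\ge c\|T\|^2-C\|T\|\|T\|_2$ and
$\|G\|_2+\|D_\eps\|_2\le C(\|U\|+\|S\|_2)$. Hence
\[
\ddt\big(\|v\|_2^2+\|p^{-\kappa}T\|_2^2+\|q\|_2^2\big)+c\|U\|^2
\le C\big(\|U\|+\|S\|_2\big)\|U\|_2 .
\]
Set $\rho=\|G\|_2+\|v\|$. The inequalities of Young and Gronwall, together with
\eqref{eq:lady}, give
\begin{equation}\label{eq:energy}
\sup_t\|U\|_2^2+\int_0^{t_1}\big(\|U\|^2+\|U\|_*^4+\rho^2\big)\dd t\le M .
\end{equation}

\subsection{The $L^4$ estimate}
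For a.e.\ $t$ we have $v\in H^2\subset L^\infty$, so $|v|^2v$ lies in the form
domain of $\A_v$. Define $X\ge0$ by $X^2=a_v(v,|v|^2v)$. Expanding the form
shows that
\[
\big\||v|\,|\nabla_3v|\big\|_2+\big\||v|^2\big\|_{H^1}\le CX .
\]
Since $\omega$ vanishes at $p_0$ and $p_1$, the vertical mean of
$u\cdot\nabla_3v$ equals that of $v\cdot\nabla v+v\dive v$. The formula for
$\nabla\Phi_s$ therefore gives
\begin{equation}\label{eq:Phi}
\|\nabla\Phi_s\|_2\le C(X+\rho).
\end{equation}
Test the velocity equation with $|v|^2v$, which is legitimate because
$v\in H^1(0,t_1;L^2)\cap C([0,t_1];L^6)$. The transport term vanishes, and
\[
\frac14\ddt\|v\|_4^4+X^2=(G,|v|^2v)-(\nabla\Phi_s,|v|^2v).
\]
The first term on the right is at most
$\|G\|_2\|v\|_3\||v|^2\|_6\le C\rho\|v\|_4X$. In the second, $\nabla\Phi_s$ does
not depend on $p$. Applying H\"older's inequality first in $p$ and then on
$\M'$, and using \eqref{eq:lady} and \eqref{eq:Phi}, we get
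\[
|(\nabla\Phi_s,|v|^2v)|\le C\|\nabla\Phi_s\|_2\,\|v\|_*\,\big\||v|^2\big\|_*
\le C(X+\rho)\,\|v\|_*\,\|v\|_4\,X^{1/2}.
\]
By Young's inequality,
\[
\ddt\|v\|_4^4+X^2\le C\big(\rho^2+\|v\|_*^4\big)\big(1+\|v\|_4^4\big).
\]
Gronwall's lemma and \eqref{eq:energy} give $\int_0^{t_1}X^2\dd t\le M$. With
$\zeta=\de_pv$, the velocity equation now reads
\begin{equation}\label{eq:reduced}
\de_tv+\A_vv+\lambda\omega\zeta=r,\qquad
\int_0^{t_1}\big(\|r\|_2^2+X^2\big)\dd t\le M,
\end{equation}
where $r=G-\nabla\Phi_s-\lambda v\cdot\nabla v$.

\subsection{The vertical derivative}
Test \eqref{eq:reduced} with $-\de_p\zeta$. The operator $-\de_p^2$, with the
conditions \eqref{eq:bc} on $\Gamma_u$ and $\Gamma_i$, is self-adjoint and has
the quadratic form
$E=\|\zeta\|_2^2+(\alpha_v/\nu_v)\int_{\Gamma_i}|v|^2$. The chain rule and
Lemma~\ref{lem:domain} thus give
\[
\frac12\ddt E+c\|\nabla_3\zeta\|_2^2
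\le\lambda(\omega\zeta,\de_p\zeta)-(r+\nu_v\sigma'\zeta,\de_p\zeta).
\]
Integrating by parts in $p$ and then horizontally, we have
\[
(\omega\zeta,\de_p\zeta)=\frac12\int_\M|\zeta|^2\dive v
=-(v\cdot\nabla\zeta,\zeta)\le CX\|\nabla\zeta\|_2 .
\]
Also $\|\sigma'\zeta\|_2^2\le C\|\zeta\|_2\|\de_p\zeta\|_2$, because
$\sigma'\in L^2(p_0,p_1)$ and $\sup_p|\zeta|^2\le2\int|\zeta||\de_p\zeta|\dd p$.
By Young's inequality,
\[
\ddt E+c\|\nabla_3\zeta\|_2^2\le C\big(X^2+\|r\|_2^2+\|v\|^2\big).
\]
We integrate in time and use \eqref{eq:energy}, \eqref{eq:reduced} and
\eqref{eq:lady} to obtain
\begin{equation}\label{eq:zeta}
\int_0^{t_1}\|\zeta\|_*^4\dd t
\le C\sup_t\|\zeta\|_2^2\int_0^{t_1}\|\zeta\|_{H^1}^2\dd t\le M .
\end{equation}

\subsection{The $H^1$ estimates}
By \eqref{eq:prod} and \eqref{eq:reduced},
\[
\|\de_tv+\A_vv\|_2\le C\|\zeta\|_*[v]+\|r\|_2 .
\]
Lemma~\ref{lem:heat}(i) and \eqref{eq:zeta} give $\|v\|_\E\le M$, and hence
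$\int_0^{t_1}[v]^4\dd t\le M$. For $\phi=(T,q)$, the equations together with
\eqref{eq:prod} and \eqref{eq:skew} give
\begin{align*}
\|\de_t\phi+\A\phi\|_2&\le C\big([v][\phi]+\|v\|+\|S\|_2\big),\\
\|\de_t\phi+\A\phi\|_{(H^1)'}&\le C\big([v]\|\phi\|_*+\|v\|+\|S\|_2\big).
\end{align*}
The first line and Lemma~\ref{lem:heat}(i) prove \eqref{eq:strong}. The second
line and \eqref{eq:energy} complete \eqref{eq:quasi}.
Theorem~\ref{thm:approx} is proved. \qed

\section{Global quasi-strong and strong solutions}\label{sec:exist}

\noindent The next statement contains \cite[Theorem~6.3]{CHKTZ}, as well as the
existence of quasi-strong solutions on the whole time interval.

\begin{theorem}\label{thm:exist}
Let $t_1>0$, $v_0\in\V$, $T_0,q_0\in L^2$ and $S\in L^2(0,t_1;L^2)$. Then
\eqref{eq:v}--\eqref{eq:bc} has a quasi-strong solution on $[0,t_1]$ that
satisfies \eqref{eq:quasi}. If $T_0,q_0\in H^1$, this solution is strong.
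\end{theorem}

\begin{proof}
Let $U^\eps$ be given by Theorem~\ref{thm:approx}, with factor $\lambda^\eps$,
and set $h^\eps=H_\eps(q^\eps-q_s)$. By \eqref{eq:smooth}--\eqref{eq:strong} we
have $\|U^\eps\|_\E\le M\eps^{-1/2}$. Therefore
\[
0\le1-\lambda^\eps\le\eps[U^\eps]\to0\qquad\text{in }L^4(0,t_1).
\]
The Aubin--Lions lemma \cite[Chapter~III, Theorem~2.1]{Tem} states that, for
Hilbert spaces $Y_0\Subset Y\subset Y_1$, bounded subsets of
$L^2(0,t_1;Y_0)\cap H^1(0,t_1;Y_1)$ are relatively compact in $L^2(0,t_1;Y)$.
So there is a sequence $\eps\to0$ along which $U^\eps$ converges weakly
(or weakly-$*$) to some $U$ in the spaces of \eqref{eq:quasi}, and
\begin{gather*}
v^\eps\to v\ \text{ in }L^2(0,t_1;H^1),\qquad
(T^\eps,q^\eps)\to(T,q)\ \text{ in }L^2(0,t_1;L^2)\text{ and a.e.},\\
\lambda^\eps\to1\ \text{ a.e.},\qquad
h^\eps\overset{*}{\rightharpoonup}h\ \text{ in }L^\infty(\M\times(0,t_1)).
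\end{gather*}
The limit obeys \eqref{eq:quasi}, which implies the required continuity in
time. It takes the value $U_0$ at $t=0$, since evaluation at $t=0$ is weakly
continuous on these spaces.

Clearly $0\le h\le1$. Moreover, $h^\eps\to1$ a.e.\ on $\{q>q_s\}$ and
$h^\eps\to0$ a.e.\ on $\{q<q_s\}$. Hence $h\in H(q-q_s)$ a.e.

By dominated convergence,
\[
\lambda^\eps u^\eps\to u,\qquad
\lambda^\eps(\omega^\eps)^-F(T^\eps)\to\omega^-F(T)
\qquad\text{in }L^2(\M\times(0,t_1)).
\]
Each nonlinear term is the product of one of these factors with a factor that
converges weakly in $L^2$, so it converges weakly in $L^1$ to the expected
limit. By \eqref{eq:prod} and \eqref{eq:skew}, the nonlinear terms are bounded
in $L^2(0,t_1;L^2)$ for the velocity, and in $L^2(0,t_1;(H^1)')$ for $T$ and
$q$. They therefore converge weakly in these spaces too. We obtain
\eqref{eq:T}, \eqref{eq:q} and condition (a) of Lemma~\ref{lem:pressure} with
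$r=G-u\cdot\nabla_3v$. That lemma gives \eqref{eq:weakv}, so $U$ is a
quasi-strong solution.

If $T_0,q_0\in H^1$, the bound \eqref{eq:strong} is uniform in $\eps$ by
\eqref{eq:smooth}. Then $U\in\E$, and the solution is strong.
\end{proof}

\section{Uniqueness and continuous dependence}\label{sec:uniq}

\noindent As in \cite{CHKTZ}, uniqueness requires a sign condition on $F$. It
holds when the physical coefficient is replaced by $F^+$.

\begin{theorem}\label{thm:uniq}
Assume $F\ge0$. Let $U_1$ and $U_2$ be quasi-strong solutions on $[0,t_1]$ with
the same source $S$, and write $(\hat v,\hat T,\hat q)=U_1-U_2$. Then
\[
\sup_{t\in[0,t_1]}\big(\|\hat v\|^2+\|\hat T\|_2^2+\|\hat q\|_2^2\big)
\le Ce^{M}\big(\|\hat v(0)\|^2+\|\hat T(0)\|_2^2+\|\hat q(0)\|_2^2\big),
\]
where $M$ depends only on $t_1$ and the norms \eqref{eq:data} of the two sets
of data. In particular, quasi-strong and strong solutions are unique.
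\end{theorem}

This is \cite[Theorem~7.1]{CHKTZ}, where the exponent is written $c_0t_1$.

\begin{proof}
A hat denotes the difference of the quantities with indices $1$ and $2$.
Following \cite{CFTT,CHKTZ}, we introduce $e_j=T_j+\gamma q_j$, a multiple of
the moist static energy, and measure it in the norm given by $a_T$. Its
equation does not contain $h_j$:
\[
\de_te_j+u_j\cdot\nabla_3e_j+\A_Te_j
=\gamma(\A_T-\A_q)q_j+\frac\kappa p\,\omega_jT_j+S_T+\gamma S_q
\qquad\text{in }(H^1)' .
\]
Set
\[
m=1+\sum_{j=1}^2\big([v_j]+\|T_j\|_*+\|q_j\|_*\big),\qquad
w=[\hat v]+\|\hat e\|_*+\|\hat q\|_* .
\]
By \eqref{eq:lady}, $m\in L^4(0,t_1)$. For $\phi=T$, $q$, $e$ or a component of
$\nabla_3v$, inequality \eqref{eq:prod} gives
\begin{equation}\label{eq:diff}
\|\phi_1u_1-\phi_2u_2\|_2\le C\big([v_1]\|\hat\phi\|_*+[\hat v]\|\phi_2\|_*\big)\le Cmw .
\end{equation}
Next we write
\[
p\,(D_1-D_2)=\omega_2^-F(T_2)(h_1-h_2)+h_1\big(\omega_1^-F(T_1)-\omega_2^-F(T_2)\big).
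\]
The product of the first term with $\hat q$ is nonnegative, because $F\ge0$ and
$H$ is monotone. The second term is bounded pointwise by
$C(|\hat\omega|+|\omega_2||\hat T|)$, so its $L^2$ norm is at most $Cmw$.

Test the equations for $\hat q$ and $\hat e$ with these same functions, using
\eqref{eq:skew} and \eqref{eq:diff}. By Lemma~\ref{lem:pressure}, $\hat v$
belongs to $\E$ and
$\|\de_t\hat v+\A_v\hat v\|_2\le C(mw+\|\hat T\|)$, so \eqref{eq:chain} applies
to it. After Young's inequality we have
\begin{align*}
\ddt\|\hat q\|_2^2+\|\hat q\|^2&\le Cm^2w^2,\\
\ddt\|\hat e\|_2^2+\|\hat e\|^2&\le Cm^2w^2+C\|\hat q\|^2,\\
\ddt\|\hat v\|^2+\|\A_v\hat v\|_2^2&\le Cm^2w^2+C\|\hat q\|^2+C\|\hat e\|^2 .
\end{align*}
This system is triangular. For a small fixed $\delta>0$, the quantities
\[
\Psi=\|\hat q\|_2^2+\delta\|\hat e\|_2^2+\delta^2\|\hat v\|^2,\qquad
Z=\|\hat q\|^2+\delta\|\hat e\|^2+\delta^2\|\A_v\hat v\|_2^2
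\]
thus satisfy $\Psi'+Z/2\le Cm^2w^2$. By \eqref{eq:lady} and
Lemma~\ref{lem:domain}, $w^2\le C\Psi^{1/2}Z^{1/2}$. Hence $\Psi'\le Cm^4\Psi$,
and
\[
\Psi(t)\le\Psi(0)\exp\Big(C\int_0^{t_1}m^4\dd t\Big).
\]
This proves uniqueness. Consequently $U_1$ and $U_2$ are the solutions
constructed in Theorem~\ref{thm:exist}. They satisfy \eqref{eq:quasi}, so
$\int_0^{t_1}m^4\dd t\le M$, and the stated estimate follows.
\end{proof}

\end{document}
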